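\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\NP}{\mbox{\slshape NP}}

\title{Odd Cycles, Paths and $T$-joins:\\ Short Proofs for Conservative Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parity constraints are delicate in undirected graphs that have negative edges but no negative cycle. Schlotter and Seb\H{o} proved that a shortest odd cycle in such a graph can be found in $2^cO(n^4)$ time, where $c$ is the number of trees formed by the negative edges. They also proved that the problem is $\NP$-hard if the cycle must visit a given vertex, which answered Lov\'asz's question on shortest odd paths. We give a half-page proof of the first theorem: try each $2$-colouring of the negative forest, let it select one copy of each negative edge in the bipartite double cover, and compute minimum-weight joins there. For the second theorem we give a self-contained reduction from satisfiability, obtained by condensing known constructions.
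\end{abstract}

\section{Introduction}

The \textsc{Shortest Odd Cycle} problem (SOC) asks for a lightest cycle with an odd number of edges in an undirected graph with \emph{conservative} weights, meaning that no cycle has negative total weight. It is polynomially equivalent to the \textsc{Minimum-weight Odd $T$-Join} problem (MOTJ)~\cite{SS}. For weights $\pm1$, Geelen and Kapadia~\cite{GK} gave a randomized polynomial algorithm, while the recent survey~\cite{Sebo} lists the deterministic complexity as open.

The paper of Schlotter and Seb\H{o}~\cite{SS} has two main theorems.
\begin{itemize}
\item[(a)] SOC \emph{can be solved in $2^cO(n^4)$ time} on $n$-vertex graphs whose negative edges form $c$ connected components \cite[Theorem~3.7]{SS}. As a consequence, MOTJ with non-negative weights can be solved in $2^{|T|/2}O(n^4)$ time.
\item[(b)] SOC \emph{becomes $\NP$-complete} when the cycle must contain a given vertex, even on very restricted inputs \cite[Theorem~4.3]{SS}. So does the \textsc{Shortest Odd Path} problem, whose complexity was a question of Lov\'asz \cite[Open Problem~27]{Sch}.
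\end{itemize}

Their proof of (a) first perturbs the weights. It then proves exchange properties for partitions of an optimal cycle into paths, and derives the existence of a special partition into two or three paths. Finally it shows, case by case, that independently computed shortest paths fit together into a cycle. Their proof of (b) is short, but it starts from the theorem of Fortune, Hopcroft and Wyllie~\cite{FHW} on directed disjoint paths, which carries most of the difficulty.

\medskip\noindent\textbf{Main contribution.}
We prove (a) with a different algorithm (Theorem~\ref{thm:fpt}). It needs no perturbation, no partition of the cycle and no disjointness argument. The only result quoted is the classical algorithm for minimum-weight $T$-joins.

The algorithm builds on two earlier ideas. The bipartite double cover is the textbook tool for shortest odd cycles with non-negative weights \cite[Section~8.3]{GLS}. For shortest odd \emph{paths}, J\"uttner et al.~\cite{J} guess the parity of the position of each negative edge and restrict a two-layer auxiliary graph accordingly; their parameter is the number of negative edges, or the size of a maximum matching among them. The point here is that, for cycles, one bit for each negative \emph{tree} makes the double cover work. This rests on Lemma~\ref{lem:one}, a reformulation of \cite[Lemma~3.4]{SS}, which we prove by a single chain of inequalities.

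We also prove (b), with all its restrictions, from satisfiability (Theorem~\ref{thm:hard}). Here we claim only a shorter complete proof, and no new idea. Our hexagon is the core of the switch of~\cite{FHW}, stacked in their manner. Their variable gadgets are replaced by the usual encoding of satisfiability by forbidden pairs (see \cite{GMO,BK}). The passage to undirected graphs is the construction of~\cite{SS}.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes the terminology. Sections~\ref{sec:fpt} and~\ref{sec:hard}, which are independent of each other, prove (a) and (b). Section~\ref{sec:conc} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation for graphs.}
Graphs are simple, $G=(V,E)$ is undirected, and $n=|V|$. Paths and cycles repeat no vertex and are treated as edge sets. For $J\subseteq E$, we write $V(J)$ for the set of ends of its edges and $d_J(v)$ for the number of its edges at $v$. The \emph{components} of $J$ are those of $(V(J),J)$. We call $J$ \emph{odd} if $|J|$ is odd, and a \emph{$T$-join} if $T$ is the set of vertices with $d_J(v)$ odd. Symmetric difference is denoted by $\Delta$.

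\medskip\noindent\textbf{Weight functions.}
Let $w:E\to\mathbb Z$ be conservative. The set $E^-$ of edges of negative weight is then a forest; let $c$ be its number of components. Every $\emptyset$-join is a union of edge-disjoint cycles, and removing a cycle from it leaves an $\emptyset$-join. Hence:
\begin{itemize}
\item[$(*)$] \emph{Every $\emptyset$-join has non-negative weight. An odd $\emptyset$-join $J$ contains an odd cycle, and every cycle in $J$ has weight at most $w(J)$.}
\end{itemize}

\noindent\textbf{Problem definitions and classical results.}
The hardness theorem concerns the following problem.

\medskip\noindent\textbf{SHORTEST ODD CYCLE THROUGH A POINT (SOCp)}

\noindent\textbf{Input:} A graph $G$ with conservative weights $w$, a vertex $p$, and $k\in\mathbb Z$.

\noindent\textbf{Question:} Does $p$ lie on an odd cycle of weight at most $k$?

\medskip
In \textsc{Shortest Odd Path} (SOP), two vertices are given in place of $p$, and an odd path of weight at most $k$ between them is sought. In MOTJ one is given $T\subseteq V$ and has to find an odd $T$-join of minimum weight.

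We quote two classical results: the $\NP$-completeness of the satisfiability of formulas in conjunctive normal form (SAT)~\cite{Cook}, and the following.

\begin{theorem}[\cite{EJ}; see {\cite[Section~29.2]{Sch}}]\label{thm:join}
Given an $n$-vertex graph with arbitrary integer edge weights and a vertex set $T$, one can find a minimum-weight $T$-join, or decide that there is no $T$-join, in $O(n^3)$ time.
\end{theorem}

\section{Why are SOC and MOTJ fixed-parameter tractable?}\label{sec:fpt}

\subsection{An FPT algorithm for SOC}

Throughout this subsection $w$ is conservative. We need one property of optimal cycles.

\begin{lemma}\label{lem:one}
If $C$ is a shortest odd cycle, then $C$ is the only cycle in $C\cup E^-$.
\end{lemma}

\begin{proof}
If $D$ is another one, then $D\setminus C$ is a non-empty set of negative edges. One of the $\emptyset$-joins $D$ and $C\Delta D$ is odd, so $(*)$ gives the contradiction
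\[
w(C)\le w(D)+w(C\Delta D)=w(C)+2w(D\setminus C)<w(C).\qedhere
\]
\end{proof}

On the vertex set $V\times\{0,1\}$, each edge $uv\in E$ has two \emph{copies}, $(u,0)(v,1)$ and $(u,1)(v,0)$, both of weight $w(uv)$. The forest $E^-$ has $2^c$ proper colourings $\chi:V(E^-)\to\{0,1\}$. For each of them, let $H_\chi$ be the graph on $V\times\{0,1\}$ that contains
\begin{itemize}
\item both copies of each non-negative edge, and
\item only the copy $(u,\chi(u))(v,\chi(v))$ of each negative edge $uv$.
\end{itemize}
For an edge set $J$ of $H_\chi$, let $\pi(J)\subseteq E$ consist of the edges with exactly one copy in $J$.

\medskip\noindent\textbf{FPT algorithm for SOC with parameter $c$:}
\begin{description}
\item[Step 1.] For every colouring $\chi$ and every $v\in V$, compute a minimum-weight $\{(v,0),(v,1)\}$-join in $H_\chi$, if there is one.
\item[Step 2.] If no join was found, report that $G$ is bipartite. Otherwise take the lightest join $J$ found, and return any odd cycle contained in $\pi(J)$.
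\end{description}

\noindent\textbf{Running time.}
Step~1 applies Theorem~\ref{thm:join} to $2^cn$ instances with $2n$ vertices each. Step~2 needs one further graph search. The total is $2^cO(n^4)$.

\begin{theorem}\label{thm:fpt}
In $2^cO(n^4)$ time, the algorithm returns a shortest odd cycle of $G$ or correctly reports that $G$ is bipartite.
\end{theorem}

\begin{proof}
It suffices to prove the following two assertions.

\smallskip
\emph{If $J$ is a $\{(v,0),(v,1)\}$-join in $H_\chi$, then $\pi(J)$ contains an odd cycle, and each such cycle weighs at most $w(J)$.}
Every edge of $H_\chi$ has exactly one end in $V\times\{0\}$, so $|J|=\sum_{u\in V}d_J((u,0))$ is odd. In passing from $J$ to $\pi(J)$ we only discard pairs of copies of non-negative edges. Hence $\pi(J)$ is odd, $w(\pi(J))\le w(J)$, and
\[
d_{\pi(J)}(u)\equiv d_J((u,0))+d_J((u,1))\equiv0\pmod 2\qquad\text{for all }u\in V.
\]
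So $\pi(J)$ is an odd $\emptyset$-join, and $(*)$ applies.

\smallskip
\emph{If $C$ is a shortest odd cycle, then some $H_\chi$ contains a $\{(v,0),(v,1)\}$-join of weight $w(C)$ for some $v$.}
Since $w(C)\ge0$, there is a non-negative edge $uv\in C$. By Lemma~\ref{lem:one}, $(C\cup E^-)\setminus\{uv\}$ is a forest. Let $\chi$ be a proper $2$-colouring of it; its restriction to $V(E^-)$ is tried in Step~1. The map $x\mapsto(x,\chi(x))$ takes the path $C\setminus\{uv\}$ to a path of $H_\chi$ from $(v,\chi(v))$ to $(u,\chi(u))$. This path is even, so $\chi(u)=\chi(v)$, and a copy of $uv$ extends it to $(v,1-\chi(v))$. The extended path is the required join.
\end{proof}

\subsection{The consequence for MOTJ}

The usual sign change transfers the theorem to odd $T$-joins, as in~\cite{SS}.

\begin{corollary}
Let $w\ge0$, and let $F$ be a minimum-weight $T$-join with $c$ components. Then a minimum-weight odd $T$-join, if one exists, can be found in $2^cO(n^4)$ time. In particular, MOTJ with non-negative weights can be solved in $2^{|T|/2}O(n^4)$ time.
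\end{corollary}

\begin{proof}
We may assume that $|F|$ is even. Obtain $\tilde w$ from $w$ by reversing the signs on $F$, so that $\tilde w(J)=w(F\Delta J)-w(F)$ for all $J\subseteq E$. The map $J\mapsto F\Delta J$ is a parity-preserving bijection from $\emptyset$-joins to $T$-joins. Thus $\tilde w$ is conservative, and by $(*)$ it suffices to find a $\tilde w$-shortest odd cycle $C$ and return $F\Delta C$. If $w$ is positive on $F$, then $F$ is the set of negative edges of $\tilde w$, and Theorem~\ref{thm:fpt} applies.

To allow zero weights, take a spanning forest $F_0$ of $(V(F),F)$. Cycles within $F$ have weight $0$ by the minimality of $F$, so $\tilde w\le0$ on $F_0$ and $\tilde w\ge0$ elsewhere. Let $\delta=-1$ on $F_0$ and $\delta=n$ elsewhere; then $1\le\delta(C)\le n^2$ for every cycle $C$. Hence $n^2\tilde w+\delta$ is conservative, its negative edges form $F_0$, and its shortest odd cycles are $\tilde w$-shortest. Apply Theorem~\ref{thm:fpt} to these weights.

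For the last assertion, compute $F$ by Theorem~\ref{thm:join} and delete cycles from it until it is a forest. All its leaves are then in $T$, so $c\le|T|/2$.
\end{proof}

\section{\texorpdfstring{$\NP$}{NP}-completeness}\label{sec:hard}

We first encode a formula by a directed cycle through two vertices, and then remove the directions.

\begin{lemma}\label{lem:sat}
From a SAT instance $\Phi$ one can construct, in polynomial time, a digraph $D$ with vertices $s\ne t$ such that $\Phi$ is satisfiable if and only if some directed cycle of $D$ contains $s$ and $t$.
\end{lemma}

\begin{proof}
Let $\Phi$ have $m\ge1$ clauses. A \emph{clash} is a pair of occurrences of opposite literals; number the clashes $1,\dots,r$. The formula is satisfiable exactly when one can choose an occurrence in each clause without choosing both members of a clash.

Take vertices $a_0,\dots,a_r$, $b_0,\dots,b_r$, $q_0,\dots,q_m$, and for each clash $i$ a directed hexagon
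\[
x_i\to y_i\to z_i\to x'_i\to y'_i\to z'_i\to x_i .
\]
Add the arcs $a_{i-1}x_i$, $x_ib_{i-1}$, $y_ia_i$, $b_iz_i$, and the same four arcs with $x'_i,y'_i,z'_i$ in place of $x_i,y_i,z_i$. Assign $y_iz_i$ to one member of clash $i$ and $y'_iz'_i$ to the other. For each occurrence in clause $j$, add arcs that link its assigned arcs, in any order, into a directed path from $q_{j-1}$ to $q_j$, its \emph{route}. (Occurrences in no clash have the single arc $q_{j-1}q_j$ as their route.) Distinct routes share no inner vertex. Finally add $b_0a_0$, $a_rq_0$ and $q_mb_r$, and put $s=a_0$, $t=q_0$.

Only $b_0a_0$ enters $s$, and only $a_rq_0$ enters $t$. So a directed cycle through $s$ and $t$ amounts to two vertex-disjoint directed paths, $P$ from $a_0$ to $a_r$ and $Q$ from $q_0$ to $b_0$.

Suppose that a clash-free choice exists. In hexagon $i$, one assigned arc, say $y_iz_i$, lies on no chosen route. Use $a_{i-1}x_iy_ia_i$ for $P$ and $b_iz_ix'_ib_{i-1}$ for $Q$. Starting $Q$ with the chosen routes and the arc $q_mb_r$ completes the two paths.

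Conversely, let $P$ and $Q$ be given. We follow $P$ forwards and $Q$ backwards. Suppose that $a_{i-1}$ is on $P$ and $b_{i-1}$ is on $Q$, as is the case for $i=1$. Then $P$ continues to $x_i$ or $x'_i$, say to $x_i$. In each of the next five steps there are two possible neighbours, and one of them is already on the other path:
\begin{center}
\begin{tabular}{ll}
$Q$ enters $b_{i-1}$ from $x'_i$, & since $x_i$ is on $P$;\\
$P$ goes from $x_i$ to $y_i$, & since $b_{i-1}$ is on $Q$;\\
$Q$ enters $x'_i$ from $z_i$, & since $a_{i-1}$ is on $P$;\\
$P$ goes from $y_i$ to $a_i$, & since $z_i$ is on $Q$;\\
$Q$ enters $z_i$ from $b_i$, & since $y_i$ is on $P$.
\end{tabular}
\end{center}
By induction, $P$ and the part of $Q$ from $b_r$ onwards cover all vertices $a_i,b_i,x_i,x'_i$, and both ends of one assigned arc in each hexagon. The part of $Q$ before $b_r$ leads from $q_0$ to $q_m$ and avoids these vertices. It can therefore use only arcs of routes, so it consists of one route for each clause. As it misses an assigned arc of every clash, the corresponding choice is clash-free.
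\end{proof}

\begin{theorem}\label{thm:hard}
SOCp is $\NP$-complete. This holds even if all weights are $\pm1$, the negative edges form a matching, $k=1$, and $G-t$ is bipartite for some vertex $t$.
\end{theorem}

\begin{proof}
Membership in $\NP$ is clear. Take $D,s,t$ from Lemma~\ref{lem:sat}. Replace each vertex $v\ne t$ by an edge $v^{\rm in}v^{\rm out}$ of weight $-1$, put $t^{\rm in}=t^{\rm out}=t$, and replace each arc $uv$ by an edge $u^{\rm out}v^{\rm in}$ of weight $1$. In the resulting graph $G$ the negative edges form a matching, and $G-t$ is bipartite.

The weight $|V(C)|-2|C\cap E^-|$ of a cycle $C$ counts its vertices that are not covered by $C\cap E^-$. In particular, $w$ is conservative. An odd cycle contains $t$, which is never covered. So the odd cycles of weight at most $1$ are the cycles through $t$ that use the negative edge at each of their other vertices. Read in the appropriate direction, these have the form $t,u^{\rm in},u^{\rm out},\dots,v^{\rm in},v^{\rm out},t$, and they correspond exactly to the directed cycles of $D$ through $t$. Hence $p=s^{\rm out}$ lies on one of them if and only if $\Phi$ is satisfiable.
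\end{proof}

\begin{corollary}
SOP is $\NP$-complete under the same restrictions.
\end{corollary}

\begin{proof}
In the graph above, every odd cycle of weight at most $1$ through $s^{\rm out}$ uses $s^{\rm in}s^{\rm out}$. Replace this edge by an edge $s^{\rm in}s^*$ of weight $-1$, where $s^*$ is a new vertex. The restrictions still hold, and those cycles correspond to the odd paths of weight at most $1$ between $s^{\rm out}$ and $s^*$.
\end{proof}

\section{Connections and Conclusion}\label{sec:conc}

\noindent\textbf{Shortest paths.}
The map $\pi$ takes a cycle of $H_\chi$ to an $\emptyset$-join of no larger weight, so $H_\chi$ is conservative. Step~1 is therefore a shortest path computation in a conservative graph. For $c=0$ it is the classical method for non-negative weights~\cite[Section~8.3]{GLS}.

\medskip\noindent\textbf{SOC versus SOCp.}
The proof of Theorem~\ref{thm:fpt} twice replaces an odd $\emptyset$-join by an odd cycle inside it: in Lemma~\ref{lem:one}, and after applying $\pi$. Either replacement may lose a prescribed vertex, which is why the argument does not extend to SOCp.

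\medskip\noindent\textbf{The remaining question.}
The enumeration of the colourings is the only exponential step of the algorithm. Finding a best colouring in polynomial time would put SOC, and with it MOTJ, in polynomial time, as conjectured in~\cite{SS}. We do not resolve this conjecture.

\begin{thebibliography}{99}\small

\bibitem{BK} L.-P. Bendeks and D. Kuperberg. Detecting autocatalytic cores: a simple proof of NP-completeness. arXiv:2611.37549, 2026.

\bibitem{Cook} S. A. Cook. The complexity of theorem-proving procedures. In \emph{Proc.\ 3rd ACM Symposium on Theory of Computing}, 151--158, 1971.

\bibitem{EJ} J. Edmonds and E. L. Johnson. Matching, Euler tours and the Chinese postman. \emph{Mathematical Programming} 5:88--124, 1973.

\bibitem{FHW} S. Fortune, J. Hopcroft and J. Wyllie. The directed subgraph homeomorphism problem. \emph{Theoretical Computer Science} 10:111--121, 1980.

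\bibitem{GMO} H. N. Gabow, S. N. Maheshwari and L. J. Osterweil. On two problems in the generation of program test paths. \emph{IEEE Transactions on Software Engineering} SE-2:227--231, 1976.

\bibitem{GK} J. Geelen and R. Kapadia. Computing girth and cogirth in perturbed graphic matroids. \emph{Combinatorica} 38:167--191, 2018.

\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{J} A. J\"uttner, Cs. Kir\'aly, L. M. Mendoza-Cadena, Gy. Pap, I. Schlotter and Y. Yamaguchi. Shortest odd paths in undirected graphs with conservative weight functions. \emph{Discrete Applied Mathematics} 357:34--50, 2024.

\bibitem{SS} I. Schlotter and A. Seb\H{o}. Odd paths, cycles, and $T$-joins: connections and algorithms. \emph{SIAM Journal on Discrete Mathematics} 39(1):484--504, 2025. Statement numbers and descriptions of proofs refer to arXiv:2211.12862.

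\bibitem{Sch} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{Sebo} A. Seb\H{o}. Matchings: source, goal and faithful companion. arXiv:2602.03966, 2026.

\end{thebibliography}

\end{document}
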